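\documentclass[a4paper,10pt]{article}
\usepackage[OT2,T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.4cm]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\A}{\mathscr{A}}
\newcommand{\Fcal}{\mathscr{F}}
\newcommand{\Lcal}{\mathscr{L}}
\newcommand{\Ncal}{\mathscr{N}}
\newcommand{\Ocal}{\mathscr{O}}
\newcommand{\Pcal}{\mathscr{P}}
\newcommand{\Xb}{\overline{X}}
\renewcommand{\H}{\mathrm{H}}
\newcommand{\qu}[1]{\langle#1\rangle}
\newcommand{\card}[1]{\lvert#1\rvert}
\newcommand{\tors}{\mathrm{tors}}
\newcommand{\nt}{\mathrm{nt}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\coker}{coker}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}

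\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A short proof of Keller's theorem on the conjecture of Birch and
Swinnerton-Dyer for Abelian schemes over higher dimensional bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\A$ be an Abelian scheme over a smooth projective variety $X$ over a finite field of characteristic $p$. By a theorem of Keller, the analytic and the algebraic rank of $\A$ agree if and only if the $\ell$-primary part of the Tate-Shafarevich group is finite for one prime $\ell\neq p$, and the prime-to-$p$ part of a Birch-Swinnerton-Dyer formula then holds. We give a short proof. Extensions of $\A$ by $\Gm$ provide Frobenius invariant linear forms on $\H^1(\Xb,V_\ell\A)$, and these split off the Mordell-Weil group. The argument needs neither the hard Lefschetz theorem nor the theory of adelic, local or canonical heights. Afterwards we recover Keller's identification of the regulator.

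\medskip\noindent
\textbf{Keywords:} Birch-Swinnerton-Dyer conjecture; Abelian schemes; Tate-Shafarevich group; \'etale cohomology

\medskip\noindent
\textbf{MSC 2020:} 11G40, 11G10, 14F20, 14K15
\end{abstract}

\tableofcontents

\section{Introduction}

For an Abelian variety $A$ over a global field $K$, the conjecture of Birch and Swinnerton-Dyer predicts that $L(A/K,s)$ vanishes at $s=1$ to order $\rk A(K)$, and it expresses the leading coefficient through the Tate-Shafarevich group and a regulator. Timo Keller~\cite{Keller} stated an analogue for an Abelian scheme $\A$ over a smooth projective variety $X$ of any dimension $d$ over a finite field of characteristic $p$. He proved its prime-to-$p$ part under the hypothesis that $\Sha(\A/X)=\H^1(X,\A)$ has finite $\ell$-primary part for one prime $\ell\neq p$. This article gives a short proof of his theorem.

Over curves, the subject begins with the work of John Tate~\cite{Tate66} on Jacobians and of James Milne~\cite{Milne68} on constant Abelian varieties. Peter Schneider~\cite{Schneider} obtained the conditional prime-to-$p$ statement for all Abelian varieties over global function fields, and Werner Bauer~\cite{Bauer} and Kazuya Kato and Fabien Trihan~\cite{KT} supplied the $p$-part. Keller's proof extends Schneider's. More recently, Veronika Ertl, Keller and Yanshuai Qin~\cite{EKQ} proved the statement about ranks for all Abelian varieties over finitely generated fields of characteristic $p$. Their direct $\ell$-adic argument again follows Schneider and involves the Yoneda and N\'eron-Tate pairings. In the same generality, Qin~\cite{Qin} deduced the finiteness of the prime-to-$p$ part of $\Sha$ from that of one $\ell$-primary part, using Brauer groups, alterations and theorems of Zarhin and Gabber. We stay in the setting of~\cite{Keller}, where there is also a formula for the leading coefficient.

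The main difficulty is the following. If $\Sha(\A/X)[\ell^\infty]$ is finite, then $\rk\A(X)$ is the dimension of the eigenspace of Frobenius for the eigenvalue $1$ on $V=\H^1(\Xb,V_\ell\A)$. The analytic rank is the dimension of the \emph{generalised} eigenspace, so non-trivial Jordan blocks must be excluded. In~\cite{Keller}, Poincar\'e duality turns this into the non-degeneracy of a cup product between the degrees $1$ and $2d-1$. With the help of the hard Lefschetz theorem, that cup product is compared in turn with a Yoneda pairing, an adelic pairing modelled on Bloch's~\cite{Bloch}, a sum of local N\'eron symbols and the N\'eron-Tate pairing, whose non-degeneracy is then quoted.

In section~\ref{sec:rank} we replace this chain of comparisons by a direct construction of a Frobenius stable complement to $\A(X)\otimes\Q_\ell$ in $V$. A section of the dual Abelian scheme is an extension of $\A$ by $\Gm$. The torsion points of this extension give an invariant linear form on $V$, whose values on $\A(X)$ are degrees of line bundles (Lemma~\ref{lem:forms}). There are enough such forms because only finitely many morphisms $X\to\mathbf P^m$ have degree below a given bound (Lemma~\ref{lem:aniso}). The statement about ranks follows at once, and the finite generation of $\A(X)$ comes out of the same argument.

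In section~\ref{sec:value} we read off the special $L$-value from the kernels and cokernels of four maps. This completes the proof of the main theorem. Section~\ref{sec:NT} is a complement, in which the regulator is expressed through N\'eron-Tate heights.

Several ideas are taken from earlier work. The use of the Kummer and Hochschild-Serre sequences and the index computation in section~\ref{sec:value} are those of Tate~\cite[\S\,5]{Tate66}, Schneider~\cite{SchneiderZeta,Schneider} and Keller. Describing heights by $\Gm$-extensions goes back to Bloch, and the identity~\eqref{eq:anti} below is an elementary form of the compatibility of Yoneda and cup products used by Schneider and Keller. The pairing~\eqref{eq:degpairing} is the degree of Moret-Bailly's geometric height~\cite{MB} (see also~\cite{Kahn,RS}), and Lemma~\ref{lem:aniso} is the classical Northcott argument. The splitting imitates the one known for divisor classes in $\H^2$, see~\cite[\S\,2]{Tate94} and~\cite[Proposition~2.1]{Qin}. Our contribution is to apply these ideas directly to $V$, which makes the comparisons above unnecessary.

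We now state the results. Let $F$ be the geometric Frobenius and put
\[
 L_i(t)=\det\big(1-tF\mid \H^i(\Xb,V_\ell\A)\big),\qquad
 L(\A/X,s)=\frac{L_1(q^{1-s})}{L_0(q^{1-s})}.
\]
The $L_i$ lie in $\Q[t]$ and do not depend on $\ell$ (Lemma~\ref{lem:weights}). Define $\rho\in\Z$ and $c\in\Q^\times$ by $L(\A/X,s)\sim c\,(1-q^{1-s})^\rho$ for $s\to1$. Cup product and the Weil pairing give
\begin{align*}
 \qu{\cdot,\cdot}_\ell&\colon \H^1(X,T_\ell\A)_\nt\times\H^{2d-1}(X,T_\ell\A^t(d-1))_\nt\to\H^{2d}(\Xb,\Z_\ell(d))=\Z_\ell,\\
 (\cdot,\cdot)_\ell&\colon \H^2(X,T_\ell\A)_\nt\times\H^{2d-1}(X,T_\ell\A^t(d-1))_\nt\to\H^{2d+1}(X,\Z_\ell(d))=\Z_\ell,
\end{align*}
where $\A^t$ is the dual of $\A$ and the subscript $\nt$ denotes the quotient by torsion. When both pairings are non-degenerate, the regulator is $R_\ell=\lvert\det\qu{\cdot,\cdot}_\ell/\det(\cdot,\cdot)_\ell\rvert_\ell^{-1}$.

\begin{maintheorem}[{\cite[Theorem~1]{Keller}}; Theorems~\ref{thm:rank} and~\ref{thm:formula} below]\label{main1}
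Let $\A$ be an Abelian scheme over a smooth projective geometrically connected variety $X$ over $k=\mathbf F_q$. Let $\Gamma$ be the absolute Galois group of $k$ and $\ell\neq p$ a prime. Then $\rho\geq\rk\A(X)$, and the two conditions
\begin{enumerate}
\item[(a)] $\rho=\rk\A(X)$,
\item[(b)] $\Sha(\A/X)[\ell^\infty]$ is finite
\end{enumerate}
are equivalent. When they are satisfied, the prime-to-$p$ torsion of $\Sha(\A/X)$ is finite, and for every prime $\ell\neq p$ both pairings are non-degenerate and
\begin{equation}\label{eq:BSD}
 |c|_\ell^{-1}=\frac{\card{\Sha(\A/X)[\ell^\infty]}\cdot R_\ell}
 {\card{\A(X)[\ell^\infty]}\cdot\card{\H^2(\Xb,T_\ell\A)^\Gamma}}.
\end{equation}
\end{maintheorem}

Besides the foundations of \'etale cohomology and of Abelian schemes, we quote two general theorems on smooth projective varieties (Theorem~\ref{thm:DG}). Deligne's Riemann hypothesis is needed already for the terms of~\eqref{eq:BSD} to make sense. Gabber's theorem on torsion serves only to prove the finiteness of the whole prime-to-$p$ torsion of $\Sha(\A/X)$, as in~\cite{Qin}. In~\cite{Keller} this finiteness is inferred directly from~\eqref{eq:BSD}, but that step also requires $\H^2(\Xb,T_\ell\A)^\Gamma=0$ for almost all $\ell$; see Remark~\ref{rem:gabber}.

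For the second result, fix a very ample line bundle $\Ocal_X(1)$ and let $\eta\in\H^2(X,\Z_\ell(1))$ be its Chern class. It determines a N\'eron-Tate pairing on $\A(X)\times\A^t(X)$.

\begin{maintheorem}[{\cite[Theorem~2]{Keller}}; Theorem~\ref{thm:NT} and Lemma~\ref{lem:perfect} below]\label{main2}
Let $d\geq1$ and $\ell\neq p$.
\begin{enumerate}
\item[(a)] If $a\in\A(X)$ and $b\in\A^t(X)$ have Kummer classes $\delta a$ and $\delta^tb$, their N\'eron-Tate pairing divided by $\log q$ is the integer $\pm\qu{\delta a,\delta^tb\cup\eta^{d-1}}_\ell$. If $\Sha(\A/X)[\ell^\infty]$ is finite, then
\[
 \cup\,\eta^{d-1}\colon\H^1(X,T_\ell\A^t)_\nt\to\H^{2d-1}(X,T_\ell\A^t(d-1))_\nt
\]
is injective with cokernel of finite order $D_\ell$, and $D_\ell R_\ell$ is the $\ell$-part of the determinant of this integral pairing.
\item[(b)] The pairing $(\cdot,\cdot)_\ell$ is perfect, whether or not $\Sha(\A/X)[\ell^\infty]$ is finite.
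\end{enumerate}
\end{maintheorem}

\paragraph{Notation.}
We keep the notation above, with $\Xb=X\times_k\overline k$, and abbreviate
\[
 M=\A(X),\quad \Sha=\Sha(\A/X),\quad T=T_\ell\A,\quad V=\H^1(\Xb,V_\ell\A),\quad N=\H^{2d-1}(X,T_\ell\A^t(d-1)).
\]
Sheaves and cohomology are \'etale, $n$ runs through the powers of $\ell$, and $|\ell|_\ell=\ell^{-1}$. Invariants and coinvariants are written $(-)^\Gamma$ and $(-)_\Gamma$. A sign $\pm$ depends only on conventions and cohomological degrees. For $d=0$, Theorem~\ref{main1} amounts to Lang's theorem $\H^1(k,\A)=0$ and Weil's formula $L_0(1)=q^{-\dim\A}\card{\A(k)}$, so we assume $d\geq1$.

\section{The $L$-function and the rank of the Mordell-Weil group}\label{sec:rank}

\subsection{Preliminaries on \'etale cohomology}

We use the following standard facts, see~\cite[III.2.21, V.1, VI.2 and VI.9--11]{MilneEC}. Let $\Fcal$ be a smooth torsion-free $\Z_\ell$-sheaf on $X$. The cohomology groups of $\Fcal/n$ on $X$ and on $\Xb$ are finite, and those of $\Fcal$ are finitely generated over $\Z_\ell$. Multiplication by $n$ and the Hochschild-Serre spectral sequence give exact sequences
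\begin{gather}
 0\to\H^i(X,\Fcal)/n\to\H^i(X,\Fcal/n)\to\H^{i+1}(X,\Fcal)[n]\to0,\label{eq:UC}\\
 0\to\H^{i-1}(\Xb,\Fcal)_\Gamma\xrightarrow{\ \beta\ }\H^i(X,\Fcal)\xrightarrow{\ \alpha\ }\H^i(\Xb,\Fcal)^\Gamma\to0.\label{eq:HS}
\end{gather}
The spectral sequence is multiplicative, so that
\begin{equation}\label{eq:proj}
 \beta(x)\cup y=\pm\beta(x\cup\alpha y).
\end{equation}
The trace isomorphism $\tr\colon\H^{2d}(\Xb,\Z_\ell(d))\to\Z_\ell$ is $\Gamma$-invariant, and $\H^{2d+1}(X,\Z_\ell(d))$ is identified with $\Z_\ell$ by $\tr\circ\beta^{-1}$. Poincar\'e duality on $\Xb$, together with~\eqref{eq:HS} and~\eqref{eq:proj} for finite coefficients, shows that the pairings
\begin{equation}\label{eq:PD}
 \H^i(X,\Fcal/n)\times\H^{2d+1-i}(X,\Fcal^\vee(d)/n)\to\Z/n
\end{equation}
are perfect. Finally, the degree of a line bundle $\Ncal$ on $X$ is the integer
\begin{equation}\label{eq:deg}
 \deg\Ncal=(\Ncal\cdot\Ocal_X(1)^{d-1})=\tr\alpha\big(c_1(\Ncal)\cup\eta^{d-1}\big),
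\end{equation}
where $c_1\colon\Pic(X)\to\H^2(X,\Z_\ell(1))$ is the limit of the connecting maps of the Kummer sequences of $\Gm$.

\subsection{Preliminaries on Abelian schemes}

Because $X$ is regular, an Abelian scheme over $X$ is projective over $X$, hence over $k$~\cite[Th\'eor\`eme~XI.1.4]{Raynaud}, and its sections are the same as the $k(X)$-points of its generic fibre~\cite[\S\,8.4, Corollary~6]{BLR}. The Weil pairing identifies $T_\ell\A^t$ with $T^\vee(1)$.

A section $b\in\A^t(X)$ is a line bundle $\Pcal_b$ on $\A$, rigidified along the zero section and algebraically trivial on the fibres. By the Barsotti-Weil formula~\cite[Theorem~III.18.1]{Oort}, its $\Gm$-torsor is an extension of commutative $X$-group schemes
\begin{equation}\label{eq:ext}
 0\to\Gm\to G_b\to\A\to0,
\end{equation}
and $b\mapsto G_b$ is additive and compatible with base change. The connecting homomorphism $M\to\Pic(X)$ of~\eqref{eq:ext} sends $a$ to the torsor of its lifts, that is, to $a^*\Pcal_b$. Therefore
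\begin{equation}\label{eq:degpairing}
 \qu{a,b}:=\deg a^*\Pcal_b
\end{equation}
is a bilinear map $M\times\A^t(X)\to\Z$.

Multiplication by $n$ on $\A$ is \'etale and surjective. This gives the exact sequence of finite groups
\begin{equation}\label{eq:Kn}
 0\to M/n\xrightarrow{\ \delta\ }\H^1(X,\A[n])\to\Sha[n]\to0.
\end{equation}
In particular $\Sha[\ell]$ is finite, so $\Sha[\ell^\infty]$ is the direct sum of a finite group and $(\Q_\ell/\Z_\ell)^\sigma$ for some integer $\sigma=\sigma_\ell\geq0$. The inverse limit of~\eqref{eq:Kn} is an exact sequence
\begin{equation}\label{eq:K}
 0\to\varprojlim M/n\xrightarrow{\ \delta\ }\H^1(X,T)\to\Z_\ell^{\sigma}\to0.
\end{equation}
We also write $\delta$ for the resulting map $M\to\H^1(X,T)$, and $\delta^t$ for its analogue for $\A^t$.

\subsection{The $L$-function}

\begin{theorem}\label{thm:DG}
Let $Y$ be a smooth projective variety over $k$ and $j\geq0$.
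\begin{enumerate}
\item[(i)] \textup{(Deligne~\cite[(1.6)]{Deligne})} The eigenvalues of $F$ on $\H^j(\overline Y,\Q_\ell)$ are algebraic numbers all of whose complex conjugates have absolute value $q^{j/2}$. One says that they have weight $j$.
\item[(ii)] \textup{(Gabber~\cite{Gabber})} For almost all $\ell$, the group $\H^j(\overline Y,\Z_\ell)$ is torsion-free.
\end{enumerate}
\end{theorem}

We transfer these statements to the sheaf $T$ by the argument known as Lieberman's trick.

\begin{lemma}\label{lem:weights}
The polynomials $L_i$ have rational coefficients independent of $\ell$, and $L_i(1)\neq0$ for $i\neq1$. For almost all $\ell$, the groups $\H^i(\Xb,T_\ell\A)$ are torsion-free.
\end{lemma}

\begin{proof}
Let $\pi'\colon Y=\A^t\to X$ be the structure morphism and $g$ its relative dimension. Kummer theory and biduality give $\mathrm R^1\pi'_*\Z_\ell(1)=T$. Multiplication by $2$ on $Y$ acts on the Leray spectral sequence
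\[
 E_2^{i,j}=\H^i(\Xb,\mathrm R^j\pi'_*\Z_\ell(1))\Rightarrow\H^{i+j}(\overline Y,\Z_\ell(1))
\]
and commutes with $\Gamma$. It acts on the $j$-th row as $2^j$, because the cohomology of an Abelian variety is the exterior algebra on $\H^1$. After inverting $\Delta=\prod_{0\leq j<j'\leq2g}(2^{j'}-2^j)$, the differentials therefore vanish, and the filtration on the abutment is split by the eigenspaces. Thus $\H^i(\Xb,T)[1/\Delta]$ is a direct summand of the $\Gamma$-module $\H^{i+1}(\overline Y,\Z_\ell(1))[1/\Delta]$. By Theorem~\ref{thm:DG}, $\H^i(\Xb,T)$ is torsion-free for almost all $\ell$, and for every $\ell\neq p$ the reciprocal roots of $L_i$ have weight $i-1$. In particular $L_i(1)\neq0$ for $i\neq1$.

Grothendieck's trace formula~\cite[Theorem~VI.13.3]{MilneEC} reads
\[
 \prod_iL_i(t)^{(-1)^{i+1}}=\prod_{x\in X\text{ closed}}\det\big(1-t^{\deg x}F_x\mid V_\ell\A_x\big)^{-1},
\]
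with $F_x$ the geometric Frobenius of $k(x)$. Each determinant on the right lies in $\Q[t]$ and is independent of $\ell$~\cite[\S\,19, Theorem~4]{Mumford}. So the product is an element of $\Q[[t]]\cap\Q_\ell(t)\subset\Q(t)$ independent of $\ell$. The reciprocal roots of $L_i$ are, with multiplicities, its reciprocal zeros or poles of weight $i-1$. This description is stable under conjugation over $\Q$ and does not involve $\ell$.
\end{proof}

It follows that $\rho=\ord_{t=1}L_1(t)$, and that $\H^0(\Xb,T)_\Gamma$ and $\H^2(\Xb,T)^\Gamma$ are finite.

\subsection{Splitting off the Mordell-Weil group}

Let $\kappa=\alpha\delta\colon M\to V^\Gamma$ be the geometric Kummer map.

\begin{lemma}\label{lem:forms}
For every $b\in\A^t(X)$ there is a $\Gamma$-invariant linear form $\lambda_b\colon V\to\Q_\ell$ with $\lambda_b(\kappa a)=\qu{a,b}$ for all $a\in M$.
\end{lemma}

\begin{proof}
Multiplication by $n$ is surjective on the sheaves $\Gm$ and $\A$. By the snake lemma, all rows and columns of the commutative diagram
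\[
\begin{array}{ccccc}
 \mu_n&\longrightarrow&G_b[n]&\longrightarrow&\A[n]\\
 \downarrow&&\downarrow&&\downarrow\\
 \Gm&\longrightarrow&G_b&\longrightarrow&\A\\
 \downarrow\rlap{$\scriptstyle n$}&&\downarrow\rlap{$\scriptstyle n$}&&\downarrow\rlap{$\scriptstyle n$}\\
 \Gm&\longrightarrow&G_b&\longrightarrow&\A
\end{array}
\]
are short exact sequences. The top rows form an inverse system under multiplication by $\ell$. Their connecting maps give in the limit
\[
 \partial_b\colon\H^1(X,T)\to\H^2(X,\Z_\ell(1)),\qquad
 \overline\partial_b\colon\H^1(\Xb,T)\to\H^2(\Xb,\Z_\ell(1)).
\]
We have $\overline\partial_b\alpha=\alpha\partial_b$, and $\overline\partial_b$ is $\Gamma$-equivariant because the diagram is defined over $X$.

There are two ways of going from $\H^0$ of the bottom right corner to $\H^2$ of the top left corner by connecting maps. As in every such diagram, they differ by a sign~\cite[Proposition~III.4.1]{CE}. The right column followed by the top row sends $a$ to $\partial_b(\delta a)$ modulo $n$. The bottom row followed by the left column sends $a$ to $c_1(a^*\Pcal_b)$ modulo $n$. Hence
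\begin{equation}\label{eq:anti}
 \partial_b(\delta a)=\pm c_1(a^*\Pcal_b).
\end{equation}
By~\eqref{eq:deg}, the form $\lambda_b(x)=\pm\tr\big(\overline\partial_bx\cup\alpha(\eta^{d-1})\big)$ has the required properties.
\end{proof}

Fix a closed immersion $\A\subset\mathbf P^m_k$ and let $\Lcal$ be the restriction of $\Ocal(1)$. The associated polarisation $\varphi\colon\A\to\A^t$ is the isogeny given by
\begin{equation}\label{eq:phi}
 \Pcal_{\varphi a}=t_a^*\Lcal\otimes\Lcal^{-1}\otimes\pi^*(a^*\Lcal^{-1}\otimes0^*\Lcal),
\end{equation}
where $t_a$ is the translation by $a$ and $\pi\colon\A\to X$ is the structure morphism.

\begin{lemma}\label{lem:aniso}
The set $\{a\in M:\qu{a,\varphi a}=0\}$ is finite and equal to $M_\tors$.
\end{lemma}

\begin{proof}
Put $h(a)=\deg a^*\Lcal$. Let $D$ be the pullback under $a\colon X\to\mathbf P^m_k$ of a coordinate hyperplane not containing $a(X)$. It is an effective divisor of degree $h(a)$, so $h(a)\geq0$, and $a$ is determined by $m+1$ elements of the finite set $\H^0(X,\Ocal_X(D))$. Moreover, $X$ carries only finitely many effective divisors of a given degree, since such a divisor is determined by its Chow form, which is a point of a fixed projective space over the finite field $k$. Hence $h$ takes each value only finitely often.

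Pulling back~\eqref{eq:phi} along the section $-a$ and taking degrees gives
\[
 \qu{a,\varphi a}=-\qu{-a,\varphi a}=h(a)+h(-a)-2h(0).
\]
So $0\leq h(a)\leq2h(0)$ on the set in question, which is therefore finite. By bilinearity, the set contains $M_\tors$ and is stable under multiplication by integers. Being finite, it consists of torsion elements.
\end{proof}

\begin{proposition}\label{prop:split}
The group $M$ is finitely generated. If $r$ is its rank, there is a decomposition of $\Gamma$-modules $V\cong\Q_\ell^r\oplus W$, with trivial action on $\Q_\ell^r$, and $\dim W^\Gamma=\sigma$.
\end{proposition}

\begin{proof}
Let $a_1,\dots,a_r\in M$ be linearly independent over $\Z$. The integral matrix $(\qu{a_i,\varphi a_j})$ has non-zero determinant, since a relation between its rows would give an element $a$ of infinite order with $\qu{a,\varphi a}=0$. By Lemma~\ref{lem:forms}, the $\Gamma$-invariant map
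\[
 \lambda=(\lambda_{\varphi a_1},\dots,\lambda_{\varphi a_r})\colon V\to\Q_\ell^r
\]
sends the invariant vectors $\kappa a_1,\dots,\kappa a_r$ to the rows of this matrix, which form a basis of $\Q_\ell^r$. Therefore
\[
 V=\Q_\ell\kappa a_1\oplus\dots\oplus\Q_\ell\kappa a_r\oplus W,\qquad W=\ker\lambda.
\]
In particular $r\leq\dim V$, and we may take $r$ maximal. Every $a\in M$ then has a multiple $ea$, with $e\geq1$, in the span of the $a_j$. By Lemma~\ref{lem:aniso}, the kernel of $M\to\Z^r$, $a\mapsto(\qu{a,\varphi a_j})_j$, is therefore the finite group $M_\tors$. So $M$ is finitely generated of rank $r$.

Now $\varprojlim M/n=M\otimes\Z_\ell$, and $\H^1(X,T)$ has rank $r+\sigma$ by~\eqref{eq:K}. As $\H^0(\Xb,T)_\Gamma$ is finite, \eqref{eq:HS} shows that this rank is also $\dim V^\Gamma=r+\dim W^\Gamma$.
\end{proof}

\begin{theorem}\label{thm:rank}
Let $\ell\neq p$ be a prime. Then $\rho\geq\rk\A(X)$, with equality if and only if $\Sha[\ell^\infty]$ is finite.
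\end{theorem}

\begin{proof}
By Proposition~\ref{prop:split},
\begin{equation}\label{eq:L1}
 L_1(t)=(1-t)^r\det(1-tF\mid W).
\end{equation}
So $\rho\geq r$, with equality if and only if $1$ is not an eigenvalue of $F$ on $W$. This means $W^\Gamma=0$, that is, $\sigma=0$.
\end{proof}

\section{The special $L$-value}\label{sec:value}

\subsection{Perfectness of the pairing $(\cdot,\cdot)_\ell$}

\begin{lemma}\label{lem:perfect}
The map $\gamma\colon\H^2(X,T)\to\Hom(N,\Z_\ell)$, $x\mapsto(x,\cdot)_\ell$, is surjective with kernel $\H^2(X,T)_\tors$. In other words, $(\cdot,\cdot)_\ell$ is perfect.
\end{lemma}

\begin{proof}
Let $\psi\colon N\to\Z_\ell$ be linear. By~\eqref{eq:UC}, $N/n$ embeds into $\H^{2d-1}(X,T^\vee(d)/n)$, and $\psi\bmod n$ extends to this group since $\Z/n$ is injective as a module over itself. By~\eqref{eq:PD}, some class in $\H^2(X,T/n)$ induces $\psi\bmod n$ on $N$. The sets of such classes are finite and non-empty and form an inverse system. An element of their limit is a preimage of $\psi$.

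In the same way $N\to\Hom(\H^2(X,T),\Z_\ell)$ is surjective. So $N$ and $\H^2(X,T)$ have the same rank, and $\ker\gamma$ is the torsion subgroup.
\end{proof}

\subsection{Proof of the formula}

For a homomorphism $f$ with finite kernel and cokernel, put $z(f)=\card{\coker f}/\card{\ker f}$. The kernel-cokernel sequence shows that $z(f'f)$ is defined and equals $z(f')z(f)$ whenever the two factors are defined. If $u$ is an endomorphism of a finitely generated $\Z_\ell$-module and $u\otimes\Q_\ell$ is invertible, then
\begin{equation}\label{eq:z}
 z(u)=\lvert\det(u\otimes\Q_\ell)\rvert_\ell^{-1}.
\end{equation}
Indeed, the finite torsion submodule contributes the factor $1$, and on the free quotient one uses elementary divisors.

\begin{theorem}\label{thm:formula}
Assume $\rho=\rk\A(X)$. For every $\ell\neq p$, the pairing $\qu{\cdot,\cdot}_\ell$ is non-degenerate and~\eqref{eq:BSD} holds. The prime-to-$p$ torsion of $\Sha$ is finite.
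\end{theorem}

\begin{proof}
The hypothesis does not depend on $\ell$. So for every $\ell\neq p$, Theorem~\ref{thm:rank} and~\eqref{eq:L1} show that $\Sha[\ell^\infty]$ is finite, that $1-F$ is invertible on $W$, and that
\[
 c=\det(1-F\mid W)/L_0(1).
\]
By~\eqref{eq:K}, $\delta$ identifies $M\otimes\Z_\ell$ with $\H^1(X,T)$. Put $H=\H^1(\Xb,T)$ and consider the composite
\[
 \theta\colon\H^1(X,T)\xrightarrow{\ \alpha\ }H^\Gamma\xrightarrow{\ f\ }H_\Gamma\xrightarrow{\ \beta\ }\H^2(X,T)\xrightarrow{\ \gamma\ }\Hom(N,\Z_\ell),
\]
where $f$ is induced by the identity of $H$. By~\eqref{eq:proj}, $\theta(x)=\pm\qu{x,\cdot}_\ell$. We compute $z$ for each of the four maps.

\begin{enumerate}
\item The map $\alpha$ is surjective with kernel $\H^0(\Xb,T)_\Gamma$. The module $\H^0(\Xb,T)$ is torsion-free and $L_0(1)\neq0$, so $1-F$ is injective on it. By~\eqref{eq:z}, $z(\alpha)=|L_0(1)|_\ell$.

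\item Let $u$ be the endomorphism $1-F$ of $H$ and $u'$ its restriction to $uH$. Then $\ker f=\ker u\cap uH=\ker u'$, and $u$ induces an isomorphism from $\coker f=H/(\ker u+uH)$ onto $uH/u^2H=\coker u'$. Since $uH\otimes\Q_\ell=W$, formula~\eqref{eq:z} gives $z(f)=\lvert\det(1-F\mid W)\rvert_\ell^{-1}$.

\item By~\eqref{eq:HS}, $z(\beta)=\card{\H^2(\Xb,T)^\Gamma}$.

\item The groups $M/n$ and $\H^1(X,T)/n$ have the same image in $\H^1(X,\A[n])$. Comparing~\eqref{eq:Kn} with~\eqref{eq:UC} gives $\Sha[n]\cong\H^2(X,T)[n]$ for all $n$. By Lemma~\ref{lem:perfect}, $z(\gamma)=\card{\Sha[\ell^\infty]}^{-1}$.
\end{enumerate}

Thus $\theta$ has finite kernel and cokernel, which means that $\qu{\cdot,\cdot}_\ell$ is non-degenerate. The kernel is $\H^1(X,T)_\tors=M[\ell^\infty]$. The cokernel has order $\lvert\det\qu{\cdot,\cdot}_\ell\rvert_\ell^{-1}$, and this is $R_\ell$ by Lemma~\ref{lem:perfect}. Multiplying the four factors, we obtain
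\[
 \frac{R_\ell}{\card{M[\ell^\infty]}}=z(\theta)=|c|_\ell^{-1}\cdot\frac{\card{\H^2(\Xb,T)^\Gamma}}{\card{\Sha[\ell^\infty]}},
\]
which is~\eqref{eq:BSD}.

For almost all $\ell$ we have $|c|_\ell=1$ and $M[\ell^\infty]=0$, and the finite group $\H^2(\Xb,T)^\Gamma$ is torsion-free by Lemma~\ref{lem:weights}, hence zero. For these $\ell$ the formula reads $\card{\Sha[\ell^\infty]}\cdot R_\ell=1$. As $R_\ell$ is a positive integer, $\Sha[\ell^\infty]=0$. So $\bigoplus_{\ell\neq p}\Sha[\ell^\infty]$ is finite.
\end{proof}

This completes the proof of Theorem~\ref{main1}.

\section{Comparison of the regulator with the N\'eron-Tate pairing}\label{sec:NT}

\subsection{The connecting map as a cup product}

\begin{lemma}\label{lem:cup}
For $b\in\A^t(X)$ and $x\in\H^1(X,T)$ one has $\partial_bx=\pm\,x\cup\delta^tb$.
\end{lemma}

\begin{proof}
It suffices to work modulo $n$. Since $\A[n]$ is locally free over $\Z/n$, the local homomorphic sections of $G_b[n]\to\A[n]$ form a torsor $S_b$ under $\mathscr H\!om(\A[n],\mu_n)=\A^t[n]$. Choose a covering on which there are such sections $s_i$ and on which $x$ is given by a \v Cech cocycle $(x_{ij})$. The coboundary of the lift $(s_i(x_{ij}))$ is $((s_j-s_i)(x_{jk}))$. Hence $\partial_bx=\pm\,x\cup[S_b]$.

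Let $b'$ be a local section of $\A^t$ with $nb'=b$. Then $G_b$ is isomorphic to the pullback $[n]^*G_{b'}=G_{b'}\times_{\A,n}\A$, and uniquely so because there are no non-zero homomorphisms $\A\to\Gm$. Over $\A[n]$ this pullback has the section $y\mapsto(0,y)$. The construction is additive in $b'$ with respect to Baer sums. For $nb'=0$ it yields a section of $\Gm\times\A$ over $\A[n]$, that is, a character of $\A[n]$; up to sign, this is the definition of the Weil pairing with $b'$. We have thus defined a morphism of torsors from $\{b':nb'=b\}$ to $S_b$, and so $[S_b]=\pm\delta^tb$.
\end{proof}

\subsection{Conclusion}

A prime divisor $v$ of $X$ defines the absolute value $\|f\|_v=q^{-\deg(v)\ord_v(f)}$ on $K=k(X)$. These absolute values define the height $\sum_v\max_i\log\|f_i\|_v$ of a $K$-point $(f_0:f_1:\dots)$ of projective space, and hence Weil heights. Let $\Pcal$ be the Poincar\'e bundle on $\A\times_X\A^t$ and $h_\Pcal$ a Weil height for its restriction to the generic fibre. The N\'eron-Tate pairing is $\hat h(a,b)=\lim_{j\to\infty}4^{-j}h_\Pcal(2^ja,2^jb)$, see~\cite[\S\S\,9.2--9.3]{BG}.

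\begin{theorem}\label{thm:NT}
For $a\in\A(X)$ and $b\in\A^t(X)$ one has
\[
 \hat h(a,b)/\log q=\qu{a,b}=\pm\qu{\delta a,\delta^tb\cup\eta^{d-1}}_\ell.
\]
If $\Sha[\ell^\infty]$ is finite, then $\cup\,\eta^{d-1}\colon\H^1(X,T_\ell\A^t)_\nt\to N_\nt$ is injective with cokernel of finite order $D_\ell$, and $D_\ell R_\ell=\lvert\det\qu{\cdot,\cdot}\rvert_\ell^{-1}$.
\end{theorem}

\begin{proof}
Let $\Ncal$ be a very ample line bundle on the projective $k$-variety $Y=\A\times_X\A^t$, and let $y$ be a section of $Y\to X$. The homogeneous coordinates of $y$ are sections $s_i$ of $y^*\Ncal$ without a common zero. If, say, $s_0\neq0$, then $\max_i(-\ord_v(s_i/s_0))=\ord_v(s_0)$ for every $v$, so the height of $y$ is $\log q\cdot\deg y^*\Ncal$. Writing $\Pcal$ as a difference of two very ample line bundles, we see that $\log q\cdot\qu{a,b}$ is a Weil height for $\Pcal$ on $K$-points. Being bilinear, it is unchanged by the limit defining $\hat h$. This proves the first equality. The second follows from~\eqref{eq:deg}, \eqref{eq:anti} and Lemma~\ref{lem:cup}.

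Now let $\Sha[\ell^\infty]$ be finite. The isogenous schemes $\A$ and $\A^t$ have the same $L$-function and the same rank $r$. By Theorem~\ref{thm:rank} and~\eqref{eq:K}, both $\delta$ and $\delta^t$ identify the Mordell-Weil groups tensored with $\Z_\ell$ with the respective groups $\H^1$. By Theorem~\ref{thm:formula}, $N$ has rank $r$ as well. In bases of the torsion-free quotients, the second equality gives
\[
 \det\qu{\cdot,\cdot}=\pm\det\qu{\cdot,\cdot}_\ell\cdot\det(\cup\,\eta^{d-1}).
\]
The left side is non-zero by Lemma~\ref{lem:aniso}, and the remaining assertions follow.
\end{proof}

\begin{remark}\label{rem:gabber}
Assume $\rho=\rk\A(X)$. By Theorem~\ref{thm:NT}, every $R_\ell$ divides the non-zero integer $\det\qu{\cdot,\cdot}$. Hence~\eqref{eq:BSD} gives $\card{\Sha[\ell^\infty]}=\card{\H^2(\Xb,T_\ell\A)^\Gamma}$ for almost all $\ell$, without any use of Gabber's theorem. The finiteness of the prime-to-$p$ torsion of $\Sha$ is therefore equivalent to the vanishing of $\H^2(\Xb,T_\ell\A)^\Gamma$ for almost all $\ell$, so every proof of Theorem~\ref{main1} has to account for this vanishing.
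\end{remark}

\end{document}
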